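\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{\sffamily\bfseries Elliptic curves and quintic spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\dots\ it remains our opinion that entirely new methods will be required to approach the general case.
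\begin{flushright}Tom Weston and Elena Zaurova \cite{WZ}\end{flushright}
\end{quote}

\begin{abstract}
Weston and Zaurova conjectured that the trace of Frobenius $a_p(E)$ of a CM elliptic curve is an $m$th power modulo $p$ for a proportion $1/m$ of the ordinary primes $p\equiv1\bmod m$, if $m$ is coprime to the number of roots of unity in the CM field. Koymans and Uttenthal proved this for $m=3$, saving $X^{1/3200}$ in the error term. We prove it unconditionally for $m=5$ and every CM curve, with a power saving and with arbitrary abelian splitting conditions. We also treat $m=7$ for curves with CM by $\Q(\sqrt{-7})$, and we raise the saving for $m=3$ to $X^{1/16-\epsilon}$. The quintic case leads to character sums of length $q^{1/12}$, far below the range of Burgess. We handle them by covering the ring of integers with lines on which most of the conductor is smooth.
\end{abstract}

\section{Introduction}
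Ramakrishna asked how often the coefficient $a_p(E)=p+1-|E(\mathbb F_p)|$ of the curve
\[
E:y^2=x^3-x
\]
is a cube modulo $p$. The question makes sense for any exponent and any curve with complex multiplication (CM). Let $w_K$ be the number of roots of unity in $K$.

\begin{conjecture}[{Weston--Zaurova \cite[Conjecture 3.1]{WZ}}]\label{cWZ}
Suppose that $E/\Q$ has CM by $K$ and that $\gcd(m,w_K)=1$. In every Chebotarev class of ordinary primes $p\equiv1\bmod m$, those for which $a_p(E)$ is an $m$th power modulo $p$ have relative density $1/m$.
\end{conjecture}

Koymans and Uttenthal \cite{KU} turned this into a problem about spin. Put $M=K(\zeta_m)$. If $\fp\nmid m$ is a prime of $M$ and $N_{M/K}\fp=(\pi)$ is principal, they set
\[
[\fp]=\leg{\bar\pi}{\fp}_{M,m}.
\]
The generator does not matter, as the units of $K$ are $m$th powers. We put $[\fp]=0$ for all other primes. Their main theorem is the bound $\sum_{N\fp\le X}[\fp]\ll X^{1-1/3200}$ for $m=3$, in which case $M$ has degree $4$. For larger $m$ they anticipated results only under conjectures on short character sums. To our knowledge, no case of Conjecture \ref{cWZ} with $m>3$ has been proved. We treat all prime $m$ for which $M$ has degree at most $8$.

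\begin{theorem}\label{tMain}
Let $K$ be an imaginary quadratic field. Suppose that
\[
m=3\text{ and }K\ne\Q(\sqrt{-3}),\qquad\text{or}\qquad m=5,\qquad\text{or}\qquad m=7\text{ and }K=\Q(\sqrt{-7}).
\]
There are absolute constants $\theta_m>0$, with $\theta_3=1/16$, such that
\[
\sum_{\substack{N\fp\le X\\ \fp\in\mathcal C}}[\fp]^j\ll_{K,\mathcal C,\epsilon}X^{1-\theta_m+\epsilon}
\]
for every ray class $\mathcal C$ of $M$, every $1\le j<m$ and every $\epsilon>0$.
\end{theorem}

As in \cite{KU}, the application to elliptic curves is not limited to curves over $\Q$. Let $E$ have CM by an order in $K$ and be defined over the ring class field $L$ of that order. If $p$ splits completely in $L$, choose a prime $\mathfrak P$ of $L$ above $p$. When the reduction is good, put $a_{\mathfrak P}(E)=p+1-|E(O_L/\mathfrak P)|$.

\begin{corollary}\label{cMain}
Let $K$ and $m$ be as in Theorem \ref{tMain}. Let $\Omega$ be a finite Galois extension of $\Q$ that contains $L(\zeta_m)$ and is abelian over $M$. Let $\mathcal P$ be the set of primes whose Frobenius class is a given conjugacy class of $\Gal(\Omega/\Q)$ contained in $\Gal(\Omega/L(\zeta_m))$. Then
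\[
\#\{p\in\mathcal P,\ p\le X:a_{\mathfrak P}(E)\text{ is an $m$th power modulo }p\}=\frac{\#\{p\in\mathcal P:p\le X\}}m+O(X^{1-\theta_m+\epsilon}).
\]
\end{corollary}

For a curve over $\Q$ we have $L=K$. The choice $\Omega=M$ then gives all but finitely many of the ordinary primes $p\equiv1\bmod m$. For instance, the coefficient $a_p$ of $y^2=x^3-x$ is a fifth power modulo $p$ for one fifth of the primes $p\equiv1\bmod20$.

We do not prove all of Conjecture \ref{cWZ}. The remaining pairs $(K,m)$, and general Chebotarev classes that are not abelian over $M$, stay open. Our values of $\theta_5$ and $\theta_7$ are extremely small.

The proof uses sums of type I and type II, following Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. They estimate type I sums by cutting a box of side $H$ into lines $\alpha+\Z$, on each of which the spin is a shifted Dirichlet character. In large degree the conductor is too big for the bound of Burgess \cite{Bur}. This is why the general results of \cite{FIMR,KM2} and the recent work of Fischer and Uttenthal \cite{FU} are conditional. For $m=5$ the conductor has size $H^{12}$, even after the field lowering of Koymans and Milovic \cite{KM1}, while Burgess allows only $H^{4-\epsilon}$.

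We use lines $\alpha+\Z\gamma$ in many directions $\gamma$. We keep only those whose conductor is a smooth number times a factor below $H^{3.9}$, and we show that they still cover the box evenly. To count such lines we use lattice points as in Daniel \cite{Dan}, and the large sieve on a sumset as in Balog and S\'ark\"ozy \cite{BS}. On each of them we combine the method of Burgess with the $q$-analogue of van der Corput differencing, due to Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR}. Enflo combined differencing with Burgess's method earlier, for polynomial phases; see \cite{HBP}. The construction of enough good lines is the step that we cannot carry out in higher degree.

For $m=3$ we sum over planes instead of lines and apply a P\'olya--Vinogradov estimate, in the spirit of Friedlander and Iwaniec \cite{FI} and Merikoski \cite{Mer}. The type II sums are then bounded by the large sieve of Blomer, Goldmakher and Louvel \cite{BGL}.

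\section{General spin symbols}
Fix $K$, $m$ and $j$ as in Theorem \ref{tMain}. Write $O=O_M$, $n=[M:\Q]$, $N=N_{M/\Q}$ and $F=\Q(\zeta_m)$. An integral basis identifies $O$ with $\Z^n$, and $|\alpha|$ is the resulting maximum norm; likewise for $O_F$. We write $e(x)=e^{2\pi ix}$, and we use $\E$ and $\Pr$ for uniform averages and probabilities. Implied constants may depend on $K$, on the ray class and on $\epsilon$.

\subsection{Power residue symbols}
From now on $\leg{x}{\fa}$ is the $j$th power of the $m$th power residue symbol of $M$. It is zero if $x$ and $\fa$ are not coprime. The corresponding symbol of $F$ carries a subscript $F$.

Fix a positive integer $f_0$ divisible by $m^3\operatorname{disc}(M)$. For $m=3$ we also take it to be as in Lemma \ref{lSieves}(2) below. We call $\alpha\in O$ \emph{primary} if $\alpha\equiv1\bmod f_0$. A primary element is an $m$th power in every completion above $f_0$, and $M$ has no real places. Hilbert reciprocity therefore gives
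\begin{equation}\label{eRec}
\leg x\alpha=\prod_{\fp\mid x,\ \fp\nmid f_0}\leg\alpha\fp^{v_\fp(x)}\qquad(\alpha\text{ primary},\ 0\ne x\in O).
\end{equation}
For $h\in\Gal(M/\Q)$ define $1\le\kappa(h)<m$ by $h\zeta_m=\zeta_m^{\kappa(h)}$. Then
\begin{equation}\label{eGal}
\leg{hx}{h\fa}=\leg x\fa^{\kappa(h)}.
\end{equation}

\subsection{Field lowering}
Let $m\in\{3,5\}$ and let $\sigma$ generate $\Gal(M/F)$. Since $O_F$ is a principal ideal domain, we have $O=O_F\oplus O_F\omega$ for some $\omega$. We choose our integral basis compatibly with this decomposition. The element $\sigma\omega-\omega$ generates the different of $M/F$, so all its prime factors divide $f_0$. For $u\in O_F$ and a prime $\fq\nmid f_0$ of $F$ we have, as in \cite{KM1,KU},
\begin{equation}\label{eLow}
\leg u{\fq O}=\leg u\fq_F^2.
\end{equation}
Indeed, if $\fq$ splits, each of its two factors contributes $\leg u\fq_F$. If $\fq$ is inert and has norm $q$, the left side is $\leg u\fq_F^{q+1}$, and $q\equiv1\bmod m$.

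\subsection{Spin of composite ideals}
For $m\in\{5,7\}$ let $g$ be the automorphism that is non-trivial on $K$ and has $\kappa(g)=3$. It has order $m-1$, and its fixed field $M^g$ meets $F$ in $\Q$. Put
\[
S=\{\sigma\},\quad\{\sigma,g\},\quad\{g\}\qquad\text{for }m=3,\ 5,\ 7\text{ respectively}.
\]
Let $e_\sigma=1$ and $e_g=1+\kappa(g^{-1})$. Thus $e_g=3$ for $m=5$ and $e_g=6$ for $m=7$, so $m\nmid e_g$. For primary $\alpha$ and $\beta$ define
\[
\langle\alpha,\beta\rangle=\prod_{h\in S}\leg{h\alpha}\beta^{e_h},\qquad s(\alpha)=\langle\alpha,\alpha\rangle.
\]
By \eqref{eRec}, multiplying $\alpha$ by a primary unit does not change $s(\alpha)$.

In each ray class modulo $f_0$ choose a prime $\fc_i$ of degree one, in such a way that the norms $N\fc_i$ are distinct. Let $f$ be any positive multiple of $f_0\prod_iN\fc_i$. If $\fa$ is coprime to $f$, there is a unique $i$ for which $\fa\fc_i$ has a primary generator $\alpha$. We set $s(\fa)=s(\alpha)$.

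\begin{lemma}\label{lCompare}
Let $\mathcal C$ be a ray class modulo $f$. There is a constant $c$, with $|c|\le1$, such that $[\fp]^j=c\,s(\fp)$ for all primes $\fp\in\mathcal C$ of degree one.
\end{lemma}

\begin{proof}
The class of $N_{M/K}\fp$ depends only on $\mathcal C$. If it is not principal, take $c=0$. Otherwise write $\fp\fc_i=(\alpha)$ with $\alpha$ primary, and $N_{M/K}\fc_i=(z)$. By \eqref{eRec} and \eqref{eGal},
\[
\leg{h^{-1}\alpha}\alpha=\leg\alpha{h^{-1}\alpha}=\leg{h\alpha}\alpha^{\kappa(h^{-1})}.
\]
These symbols are non-zero for $h\ne1$. Taking $h$ to be complex conjugation gives $\leg{\bar\alpha}\alpha=1$, because $m$ is odd. The other automorphisms that are non-trivial on $K$ are the elements of $S$ and their inverses. Hence
\[
s(\fp)=\leg{\overline{N_{M/K}\alpha}}{\alpha}=[\fp]^j\leg{\bar z}\fp\leg{\overline{N_{M/K}\alpha}}{\fc_i}.
\]
The last two factors are roots of unity. By \eqref{eRec} they do not change when $\fp$ and $\alpha$ are multiplied by an element of $M^\times$ that is $1$ modulo $f$.
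\end{proof}

\section{Analytic prerequisites}
\subsection{Large sieves and lattice points}
\begin{lemma}\label{lSieves}
\textup{(1) (Huxley \cite{Hux})} Let $\nu:O\to\C$ be supported on $|x|\le Z$, where $Z\ge1$. Then
\[
\sum_\psi\Big|\sum_x\nu(x)\psi(x)\Big|^2\ll(Z^n+D^2)\sum_x|\nu(x)|^2,
\]
where $\psi$ runs over the additive characters of $O$ whose conductor has norm at most $D$.

\textup{(2) (Blomer--Goldmakher--Louvel \cite[Theorem 1.3]{BGL})} Let $m=3$ and let $f_0$ be sufficiently divisible. Let $\alpha$ and $\beta$ run over primary generators of squarefree ideals of norm at most $A$ and $B$ respectively, with at most one generator for each ideal. Then
\[
\sum_\alpha\Big|\sum_\beta y_\beta\leg\alpha\beta\Big|^2\ll(AB)^\epsilon\big(A+B+(AB)^{2/3}\big)\sum_\beta|y_\beta|^2.
\]
\end{lemma}

Let $\Lambda\subset\R^r$ be a lattice whose shortest non-zero vector has length $\lambda$. By \cite[Lemma 2]{MV}, the number of its points in any cube of side $J$ is
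\begin{equation}\label{eCount}
J^r/\det\Lambda+O_r\big(1+(J/\lambda)^{r-1}\big).
\end{equation}
The non-zero elements of an ideal $\fb\subset O$ have size $\gg(N\fb)^{1/n}$. So if $N\fb\ll Z^n$, the number of elements of $\fb$ that lie in a cube of side $O(Z)$ and in an affine subspace of dimension $r$ is
\begin{equation}\label{ePack}
\ll Z^r(N\fb)^{-r/n}.
\end{equation}
The analogous bound holds in $O_F$. The next argument is that of Daniel \cite{Dan}.

\begin{lemma}\label{lLevel}
Fix linearly independent $z_1,\dots,z_r\in O$. Let $J\ge1$ be an integer and let $y$ run over $\{1,\dots,J\}^r$. Then
\[
\sum_{\fd}\max_{x\in O}\Big|N\fd\cdot\Pr_y\Big(\sum_iy_iz_i\equiv x\bmod\fd\Big)-1\Big|\ll D^{1+\epsilon}\Big(\frac{D^{1/r}}J+\frac D{J^r}\Big),
\]
where $\fd$ runs over the ideals coprime to $z_1$ whose norm is squarefree and at most $D$.
\end{lemma}

\begin{proof}
The group $O/\fd\cong\Z/N\fd$ is generated by $z_1$. So the solutions in $\Z^r$ form a coset of a lattice $\Lambda_\fd$ of determinant $N\fd$. Its shortest vector has length $\lambda_\fd\ll D^{1/r}$. By the divisor bound, a non-zero vector of length $O(D^{1/r})$ lies in $O(D^\epsilon)$ of these lattices. Hence
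\[
\sum_\fd\lambda_\fd^{1-r}\ll D^\epsilon\sum_{0<|y|\ll D^{1/r}}|y|^{1-r}\ll D^{1/r+\epsilon}.
\]
Now multiply the error in \eqref{eCount} by $N\fd/J^r$ and sum over $\fd$.
\end{proof}

\subsection{Burgess's bound with periodic twists}
The following lemma keeps the range $q^{1/4}$ of Burgess in the presence of any bounded number of factors of small period. Their joint period may be much larger than $q$.

\begin{lemma}\label{lBurgess}
Let $k\ge2$ and $\ell\ge1$ be integers and let $P\ge2$. Let $q$ be a squarefree integer with $P^{13}\le q\le P^{2\ell}$, all of whose prime factors exceed $P$. Let $\chi$ be a primitive character modulo $q$. For $1\le i\le k$ let $\Phi_i:\Z\to\C$ be bounded by $1$ and have a period $q_i\le P^2$ coprime to $q$. Then for all $r\in\Z$, all $\vartheta\in\R$ and all sets $I$ of consecutive integers,
\[
\sum_{t\in I}\chi(t+r)e(\vartheta t)\prod_{i=1}^k\Phi_i(t)\ll_{k,\ell}|I|P^{-1/(2^k\ell)}+q^{1/4}P^5.
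\]
\end{lemma}

\begin{proof}
We may assume that $P$ is large. After cutting $I$ into pieces, it suffices to prove the bound $TP^{-1/(2^k\ell)}$ when $|I|=T=\lceil q^{1/4}P^5\rceil$. Put $A=q^{1/4}P$. Let $a$ run over the integers in $[1,A]$ coprime to $q$; there are $\gg A$ of them. For $h\in([1,P]\cap\Z)^k$ put $b(h)=\sum_iq_ih_i$. Since $ab(h)\le kT/P$, replacing $t$ by $t+ab(h)$ changes the sum by $O(T/P)$. We average over $a$ and $h$.

Fix $a$ and $t$, and let $x\equiv(t+r)/a\bmod q$. Then $\chi(t+ab(h)+r)=\chi(a)\chi(x+b(h))$. The factor $\Phi_i(t+ab(h))$ does not depend on $h_i$. The exponential is a product of functions of one $h_i$ each, so it can be absorbed into these factors. Applying the Cauchy--Schwarz inequality once for each $i$ removes them all. The average over $h$ is thus at most $\Theta(x)^{1/2^k}$ in absolute value, where
\[
\Theta(x)=\E_{h^0,h^1}\prod_{\tau\in\{0,1\}^k}\chi_\tau\big(x+b(h_1^{\tau_1},\dots,h_k^{\tau_k})\big)\ge0.
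\]
Here $\chi_\tau$ is $\chi$ or $\bar\chi$ according to the parity of $\sum\tau_i$.

Let $\mu(x)$ be the proportion of pairs $(a,t)$ that give rise to $x$. Consider the congruence $a(t'+r)\equiv a'(t+r)\bmod q$ for fixed $a,a'$. It determines the integer $at'-a't$, because $2AT<q$. So it has at most $1+T\gcd(a,a')/\max(a,a')$ solutions. Summing over $a,a'$ gives
\begin{equation}\label{eEnergy}
\sum_x\mu(x)^2\ll\frac{\log q}{AT}\ll q^{-1/2}P^{-5}.
\end{equation}

We next claim that
\begin{equation}\label{eMoment}
\sum_{x\bmod q}\Theta(x)^{2\ell}\ll q^{1/2}+qP^{-\ell}\ll q^{1/2}.
\end{equation}
Expanding the power gives an average over $2\ell$ independent blocks, each consisting of $2^k$ shifts $b$. The sum over $x$ factors over the $O(1)$ primes $p\mid q$. By Weil's bound \cite[Theorem 11.23]{IK}, the factor at $p$ is $O(p^{1/2})$ as soon as one shift differs modulo $p$ from all the others. It remains to show that, for a given $p$, this fails with probability $O(P^{-\ell})$.

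We have $p>P$ and $p\nmid q_i$. Hence each shift, and each difference of two shifts in the same block, lies in a given class modulo $p$ with probability $O(1/P)$. So, conditionally on the other blocks, a given block takes part in a coincidence with probability $O(1/P)$. Suppose that every block takes part in one. Then either at least $\ell$ blocks have a coincidence with themselves or an earlier block, or at least $\ell$ blocks have one with a later block. Revealing the blocks in increasing or in decreasing order shows that each of these events has probability $O(P^{-\ell})$. This proves \eqref{eMoment}.

By H\"older's inequality, \eqref{eEnergy} and \eqref{eMoment},
\[
\Big(\sum_x\mu(x)\Theta(x)^{1/2^k}\Big)^{2^k\ell}\le\sum_x\mu(x)\Theta(x)^\ell\ll P^{-5/2},
\]
and the lemma follows.
\end{proof}

\subsection{Covering by lines}
Let $2\le G\le H^{1/3}$ and put $\mathcal Q=\Z^n\cap[-2H,2H]^n$. We call $\xi\in\R^n/\Z^n$ \emph{major} if, for some integer $1\le d\le n!\,G^n$, every coordinate of $d\xi$ is within $n!\,G^{n+1}/H$ of an integer.

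\begin{lemma}\label{lCover}
Let $\Gamma$ be a non-empty subset of $\Z^n\cap[-G,G]^n$. For $\gamma\in\Gamma$ let $u_\gamma:\Z^n\to\C$ be invariant under translation by $\gamma$ and bounded by $1$ on $\mathcal Q$. Suppose that
\[
U_\gamma(\xi)=\sum_{\alpha\in\mathcal Q}u_\gamma(\alpha)e(\xi\cdot\alpha)
\]
satisfies $|U_\gamma(\xi)|\le\varrho H^n$ for all major $\xi$. If $\phi:\Z^n\to\C$ is bounded by $1$ and supported in $[-H,H]^n$, then
\[
\E_{\gamma\in\Gamma}\sum_\alpha\phi(\alpha)u_\gamma(\alpha)\ll_nH^n\Big(G^{-1}+\big(G^{n-1}/|\Gamma|\big)^{1/2}+G^{n^2+2n}\varrho\Big).
\]
\end{lemma}

\begin{proof}
By invariance we may replace $\phi(\alpha)$ by $\E_t\,\phi(\alpha+t\gamma)$, where $1\le t\le H/G$. This function is supported in $\mathcal Q$. With $\hat\phi(\xi)=\sum\phi(\alpha)e(-\xi\cdot\alpha)$, the sum over $\alpha$ therefore equals
\[
\int_{\R^n/\Z^n}\hat\phi(\xi)\,U_\gamma(\xi)\,\E_t\,e(t\gamma\cdot\xi)\,d\xi.
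\]
Let $\mathfrak B_\gamma$ be the set of $\xi$ for which $\gamma\cdot\xi$ is within $G^2/H$ of an integer. Outside $\mathfrak B_\gamma$ the average over $t$ is $O(1/G)$. That range contributes $O(H^n/G)$ by Parseval's identity.

Let $\mathfrak M$ be the set of $\xi$ that lie in $\mathfrak B_\gamma$ for $n$ linearly independent $\gamma\in\Gamma$. By Cramer's rule, every such $\xi$ is major. A non-singular integer matrix preserves Haar measure on the torus, so $\mathfrak M$ has measure at most $|\Gamma|^n(2G^2/H)^n$. It thus contributes $O(G^{n^2+2n}\varrho H^n)$.

If $\xi\notin\mathfrak M$, the $\gamma$ with $\xi\in\mathfrak B_\gamma$ lie in a hyperplane, and so number $O(G^{n-1})$. Consequently
\[
\E_\gamma\int_{\mathfrak B_\gamma\setminus\mathfrak M}|\hat\phi|^2\ll\frac{G^{n-1}}{|\Gamma|}H^n.
\]
The Cauchy--Schwarz inequality and the bound $\int|U_\gamma|^2\ll H^n$ finish the proof.
\end{proof}

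\subsection{Vinogradov's sieve}
Fix a ray class $\mathcal C$ modulo $f$. Put $a(\fa)=s(\fa)$ for $\fa\in\mathcal C$ and $a(\fa)=0$ otherwise, and let
\[
\Sigma_\fd(X)=\max_{Y\le X}\Big|\sum_{N\fa\le Y,\ \fd\mid\fa}a(\fa)\Big|.
\]
The next two propositions are proved in Sections \ref{sI} and \ref{sII}.

\begin{proposition}\label{pI}
If $m=3$, then $\sum_{N\fd\le X^{1/8}}\Sigma_\fd(X)\ll X^{15/16+\epsilon}$. If $m\in\{5,7\}$, then $\Sigma_\fd(X)\ll X^{1-\rho}$ uniformly in $\fd$, for an absolute constant $0<\rho<1/2$.
\end{proposition}

\begin{proposition}\label{pII}
For $A,B\ge1$ and coefficients $|x_\fa|,|y_\fb|\le1$ we have
\[
\sum_{N\fa\le A}\sum_{N\fb\le B}x_\fa y_\fb\,a(\fa\fb)\ll
\begin{cases}
(AB)^{1/2+\epsilon}\big(A+B+(AB)^{2/3}\big)^{1/2}&\text{if }m=3,\\
(AB)^{1-1/48+\epsilon}(A+B)^{1/48}&\text{if }m\in\{5,7\}.
\end{cases}
\]
\end{proposition}

\begin{theorem}\label{tAnalytic}
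We have $\sum_{N\fp\le X}a(\fp)\ll X^{1-\theta_m+\epsilon}$, where $\theta_3=1/16$ and $\theta_5=\theta_7=\rho/96$.
\end{theorem}

\begin{proof}
Let $1\le U\le X^{1/3}$. With truncations taken according to the norm, Vaughan's identity for ideals reads
\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log N-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1.
\]
Multiply by $a(\fa)$ and sum over $N\fa\le X$. Split the third term according to whether the argument of $\mu_{\le U}*\Lambda_{\le U}$ has norm at most $U$. The part where it does, together with the first two terms, contributes
\[
\ll X^\epsilon\Big(U+\sum_{N\fd\le U}\Sigma_\fd(X)\Big).
\]
What remains is bilinear, with coefficients $O(X^\epsilon)$ and with both variables of norm at most $X/U$. Divide it into dyadic ranges and remove the condition $N(\fa\fb)\le X$ by Perron's formula. At the cost of a factor $X^\epsilon$, we are left with sums as in Proposition \ref{pII} with $AB\ll X$ and $A,B\ll X/U$.

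For $m=3$ these are $O(X^{1+\epsilon}U^{-1/2})$, and we take $U=X^{1/8}$. For $m\in\{5,7\}$ they are $O(X^{1+\epsilon}U^{-1/48})$, and we take $U=X^{\rho/2}$. Finally we discard prime powers and apply partial summation.
\end{proof}

\section{Sums of type I}\label{sI}
\subsection{Reduction to boxes}
Fix an integral ideal $\fa_0\in\mathcal C$ and write $\fa_0\fc=(\alpha_0)$, where $\fc$ is one of the $\fc_i$ and $\alpha_0$ is primary. The relation $\fa\fc=(\alpha)$ matches the integral ideals in $\mathcal C$ with the elements $\alpha\equiv\alpha_0\bmod f\fc$, taken modulo the units that are $1$ modulo $f$. These units have a fundamental domain $\mathcal D\subset\R^n$ which is a cone, and whose part of norm at most $1$ is bounded with Lipschitz parametrizable boundary \cite[Chapter VI, \S3]{Lang}. For a suitable $H\asymp X^{1/n}$ and all $Y\le X$, the region
\[
\mathcal R=\{\alpha\in\mathcal D:N\alpha\le YN\fc\}
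\]
lies in $[-H,H]^n$. We have to sum $s(\alpha)$ over the $\alpha\in\mathcal R$ with
\begin{equation}\label{eCoset}
\alpha\equiv\alpha_0\bmod f\fc,\qquad\alpha\in\fd\fc.
\end{equation}
The set \eqref{eCoset} is empty or a coset of a subgroup of finite index. Its indicator function is therefore a linear combination of functions $e(\xi\cdot\alpha)$, with coefficients of total absolute value at most $1$.

Divide $[-H,H]^n$ into equal cubes of side $\asymp\Delta H$, where $0<\Delta\le1$. Let $\mathcal R'$ be the union of those whose centre lies in $\mathcal R$. The boundary of $\mathcal R$ meets $O(\Delta^{1-n})$ cubes, and each cube contains $O(1+\Delta^nX/N\fd)$ elements of $\fd$. Replacing $\mathcal R$ by $\mathcal R'$ thus costs
\begin{equation}\label{eBoundary}
O\big(\Delta X/N\fd+\Delta^{1-n}\big).
\end{equation}

\subsection{The cubic case}
Let $m=3$. Write a primary $\alpha$ as $u+v\omega$ with $u,v\in O_F$. The terms with $v=0$ contribute $O(H^2)$. For $v\ne0$ we use $\sigma\alpha-\alpha=v(\sigma\omega-\omega)$, together with \eqref{eRec} and \eqref{eLow}, to get
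\[
s(\alpha)=\psi_v(u):=\prod_{\fq\mid v,\ \fq\nmid f_0}\leg u\fq_F^{2v_\fq(v)}.
\]
Let $Q_v$ be the norm from $F$ of the product of the primes $\fq\nmid f_0$ that divide $v$ exactly once. Expand $\psi_v$ in additive characters modulo $v$. By the evaluation of Gauss sums, each coefficient is at most $Q_v^{-1/2}$ in absolute value. The frequencies are spaced $\gg1/|v|\gg1/H$ apart in $\R^2/\Z^2$. Summing geometric series, we obtain
\begin{equation}\label{ePV}
\sum_{u\in\mathcal B}\psi_v(u)e(\xi\cdot u)\ll Q_v^{-1/2}H^2(\log H)^2
\end{equation}
for all $\xi\in\R^2$ and all rectangles $\mathcal B\subset[-H,H]^2$ parallel to the axes. Separating the squarefull part of $(v)$ and the part supported on $f_0$ shows that $\sum_{0<|v|\le H}Q_v^{-1/2}\ll H^{1+\epsilon}$.

The units that are $1$ modulo $f$ form an infinite cyclic group. In terms of two non-conjugate complex embeddings $x_1,x_2$, we may therefore take $\mathcal D=\{1\le|x_1/x_2|<c\}$ for a constant $c$. Then $\mathcal R$ meets every line in $O(1)$ intervals. Apply this to the lines through the centres of a row of cubes. It follows that, for fixed $v$, the section of $\mathcal R'$ is a disjoint union of $O(1/\Delta)$ rectangles. By \eqref{eBoundary} and \eqref{ePV},
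\[
\Sigma_\fd(X)\ll\Delta X/N\fd+\Delta^{-3}+\Delta^{-1}X^{3/4+\epsilon}.
\]
Take $\Delta=X^{-1/16}$ and sum over $N\fd\le X^{1/8}$. This proves Proposition \ref{pI} for $m=3$.

\subsection{Weights on lines}
For the rest of this section let $m\in\{5,7\}$. We shall prove the following.

\begin{proposition}\label{pBox}
There is an absolute constant $\eta>0$ such that
\[
\sum_{\alpha\in\mathcal B,\ \alpha\textup{ primary}}s(\alpha)e(\xi\cdot\alpha)\ll H^{n-\eta}
\]
for all $\xi\in\R^n$ and all boxes $\mathcal B\subset[-H,H]^n$.
\end{proposition}

Applying this to the $O(\Delta^{-n})$ cubes of $\mathcal R'$, with $\Delta=H^{-\eta/(n+1)}$, and using \eqref{eBoundary} gives the rest of Proposition \ref{pI}.

Assume that $H$ is large and put
\[
P=H^{1/300},\qquad G=P^{1/1000}.
\]
Let $\Gamma$ be the set of $\gamma\in O$ with $|\gamma|\le G$ whose norm is a prime number larger than $G$. The prime ideal theorem for the principal class gives $|\Gamma|\gg G^n/\log G$.

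Fix $\gamma\in\Gamma$. For $\alpha\in O$ and $h\in S$ put
\[
\delta_h(\alpha)=\gamma\,h(\alpha)-\alpha\,h(\gamma),
\]
and abbreviate $\delta=\delta_g$. The kernel of $\delta$ on $M$ is $M^g\gamma$. It has dimension $2$ for $m=5$ and dimension $1$ for $m=7$. For $m=5$ we also define $v=v(\alpha)\in O_F$ by $\alpha\,\sigma(\gamma)=u+v\omega$ with $u\in O_F$. Then $\delta_\sigma=v\cdot(\sigma\omega-\omega)$. The kernel of $v$ is $F\gamma$, and the common kernel of $\delta$ and $v$ is $\Q\gamma$. For $m=7$ we set $v=1$.

Let $\mathcal P_0$ be the set of degree one primes of $M$ with norm in $(H^{1/6},2H^{1/6}]$. For $i\ge1$ let $\mathcal P_i$ and $\mathcal P_i'$ be the sets of degree one primes of $M$ and of $F$ respectively with norm in $(2^{-i}P,2^{1-i}P]$. Define
\[
W_1(x)=\prod_{i=0}^{1250}\E_{\fp\in\mathcal P_i}\big(N\fp\cdot\mathbf 1_{\fp\mid x}\big),\qquad
W_2(x)=\prod_{i=1}^{1199}\E_{\fq\in\mathcal P'_i}\big(N_{F/\Q}\fq\cdot\mathbf 1_{\fq\mid x}\big),
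\]
except that $W_2=1$ for $m=7$. Thus $W_1$ detects divisors of norm $\asymp H^{1/6}P^{1250}=H^{13/3}$, and $W_2$ detects divisors of norm $\asymp H^4/P$. Let $W_i^*$ be $W_i$ with its value at $0$ replaced by $0$, and set
\[
w_\gamma(\alpha)=W_1^*(\delta(\alpha))\,W_2^*(v(\alpha)).
\]
This weight is constant on each line $\alpha+\Z\gamma$. A non-zero element of size at most $H^2$ has $O(1)$ prime factors of norm $\gg P$. So $W_i^*\ll H^\epsilon$ on such elements.

\begin{lemma}\label{lMajor}
For $\gamma\in\Gamma$ and major $\xi$ we have
\[
\sum_{\alpha\in\mathcal Q}(w_\gamma(\alpha)-1)e(\xi\cdot\alpha)\ll H^{n+\epsilon}G^{n+2}P^{-1/8}.
\]
\end{lemma}

\begin{proof}
Let $d$ be as in the definition of a major frequency, and put $J=\lfloor HP^{-1/8}\rfloor$. Since $d,N\gamma\ll G^8$, both are coprime to all primes occurring in $W_1$ and $W_2$. We treat separately the two terms of
\begin{equation}\label{eSplit}
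w_\gamma-1=\big(W_2^*(v)-1\big)+\big(W_1^*(\delta)-1\big)W_2^*(v).
\end{equation}
In either term we may replace the argument $\alpha$ by $\alpha+d\beta$, with $|\beta|\ll GJ$, while leaving $\mathcal Q$ and $e(\xi\cdot\alpha)$ unchanged. Indeed, the shift affects a proportion $O(G^{n+1}J/H)$ of $\mathcal Q$, and $e(d\xi\cdot\beta)=1+O(G^{n+2}J/H)$. These errors are acceptable. By the dimensions of the kernels we also have
\begin{equation}\label{eZero}
\sum_{|\alpha|\le3H}(W_1-W_1^*)(\delta(\alpha))\ll H^{n-2/3},\qquad\sum_{|\alpha|\le3H}(W_2-W_2^*)(v(\alpha))\ll H^n/P.
\end{equation}

The first term of \eqref{eSplit} occurs only for $m=5$. Take $\beta=\gamma\omega y$, and average over the $y\in O_F$ with coordinates in $[1,J]$. This adds $d\gamma\sigma(\gamma)y$ to $v$. Each ideal $\fe$ detected by $W_2$ has shortest vector of length $\asymp HP^{-1/4}$. By \eqref{eCount}, it divides $v+d\gamma\sigma(\gamma)y$ with probability $(1+O(P^{-1/8}))/N_{F/\Q}\fe$. Hence $W_2$ has average $1+O(P^{-1/8})$ for every $\alpha$. With \eqref{eZero}, this settles the first term.

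In the second term take $\beta=\gamma y$, where $y=\sum_{i=1}^{m-2}y_i\zeta_m^i$ and $1\le y_i\le J$. This leaves $v$ unchanged. It adds $\lambda z_y$ to $\delta$, where $\lambda=d\gamma g(\gamma)$ and $z_y=gy-y$. The elements $g\zeta_m^i-\zeta_m^i$ are linearly independent, since $F\cap M^g=\Q$. In view of $W_2^*\ll H^\epsilon$ and \eqref{eZero}, it is enough to show that
\begin{equation}\label{eGoal}
\mathcal E:=H^{-n}\sum_{\alpha\in\mathcal Q}\big|\E_yW_1(\delta(\alpha)+\lambda z_y)-1\big|\ll1/P.
\end{equation}
For $m=7$ we apply Lemma \ref{lLevel} with $r=5$ and $D\asymp H^{13/3}$. It bounds every summand by $O(H^{-2/15+\epsilon}P^{1/8})$, which proves \eqref{eGoal}.

Now let $m=5$. For non-empty $I\subset\{0,\dots,1250\}$ let $\mathcal A_I$ be the set of products $\prod_{i\in I}\fp_i$ with $\fp_i\in\mathcal P_i$. These ideals have squarefree norm $\asymp D$ for some $D=D_I\le H^{13/3}$, and $|\mathcal A_I|\gg DH^{-\epsilon}$. Let $\Psi_I$ be the set of additive characters of $O$ with conductor in $\mathcal A_I$. Then
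\[
W_1-1=\sum_I\frac1{|\mathcal A_I|}\sum_{\psi\in\Psi_I}\psi.
\]
Remove the absolute values in \eqref{eGoal} by means of coefficients $|c_\alpha|=1$, and put $\nu(x)=H^{-8}\sum_{\alpha\in\mathcal Q,\,\delta(\alpha)=x}c_\alpha$. The Cauchy--Schwarz inequality gives $\mathcal E^2\ll H^\epsilon\max_ID^{-2}R_1R_2$, where
\[
R_1=\sum_{\psi\in\Psi_I}\Big|\sum_x\nu(x)\psi(x)\Big|^2,\qquad R_2=\sum_{\psi\in\Psi_I}\big|\E_y\psi(\lambda z_y)\big|^2.
\]

The function $\nu$ is supported on $|x|\ll GH$. It satisfies $\sum|\nu|\ll1$ and $\sum|\nu|^2\ll H^{-6}$, because each fibre of $\delta$ has $O(H^2)$ points in $\mathcal Q$. Lemma \ref{lSieves}(1) gives $R_1\ll G^8H^2+D^2H^{-6}$. On the other hand, a non-zero element of size $O(GH)$ has $O(1)$ divisors in $\mathcal A_I$. So orthogonality gives
\[
R_1\le\sum_{\fd\in\mathcal A_I}N\fd\sum_{x\equiv x'\bmod\fd}|\nu(x)\nu(x')|\ll D+D^2H^{-6}.
\]
For $R_2$, orthogonality and Lemma \ref{lLevel} with $r=3$ give
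\[
R_2\le\sum_{\fd\in\mathcal A_I}\Big(N\fd\cdot\Pr_{y,y'}(z_y\equiv z_{y'}\bmod\fd)-1\Big)\ll H^\epsilon P^{3/8}D\Big(\frac{D^{1/3}}H+\frac D{H^3}\Big).
\]
Combining these bounds,
\[
D^{-2}R_1R_2\ll H^\epsilon G^8P^{3/8}\Big(\min\Big(1,\frac{H^2}D\Big)+\frac D{H^6}\Big)\Big(\frac{D^{1/3}}H+\frac D{H^3}\Big).
\]
For $D\le H^{13/3}$, the four products obtained from the two brackets are at most $H^{-1/3}$, $H^{-1}$, $H^{-11/9}$ and $H^{-1/3}$. Since $H^{1/3}=P^{100}$, this proves \eqref{eGoal}.
\end{proof}

\subsection{The spin on a line}
Suppose that $\delta v\ne0$, and put $R=N(\delta)N_{F/\Q}(v)$. We call $\alpha$ \emph{exceptional} if $\gamma\mid\alpha$, or if $p^2\mid R$ for some prime $p>P$. This property depends only on the line $\alpha+\Z\gamma$.

\begin{lemma}\label{lExc}
There are $O(H^n/G)$ exceptional $\alpha$ with $|\alpha|\le H$.
\end{lemma}

\begin{proof}
There are $O(H^n/N\gamma)$ multiples of $\gamma$, and $N\gamma>G$. Now fix $p>P$. We have $|\delta|,|v|\ll GH$, and we use \eqref{ePack} in each of three cases.

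If $p^2\mid N\delta$, then $\delta$ lies in one of $O(1)$ ideals of norm at least $p^2$. It also lies in a subspace of dimension $r\ge3n/4$, and it has $O(H^{n-r})$ preimages. This gives $O(G^8H^np^{-3/2})$ elements $\alpha$.

If $p^2\mid N_{F/\Q}v$, the same argument in $O_F$ gives $O(G^4H^8p^{-2})$ elements.

If $p$ divides both norms, there are $O((GH)^4/p)$ choices for $v$. Given $v$, the element $\alpha$ lies in a coset of $F\gamma$. So $\delta$ lies in an affine subspace of dimension $3$, and there are $O((GH)^3p^{-3/8})$ choices for it. Given $v$ and $\delta$, there are $O(H)$ choices for $\alpha$.

Summing over $p>P$, the three cases give $O(G^8H^nP^{-3/8})$ elements in total.
\end{proof}

\begin{lemma}\label{lLine}
Suppose that $\delta v\ne0$ and that $\alpha$ is not exceptional. Let $q$ be the product of the primes $p>P$ dividing $R$. There are a primitive character $\chi$ modulo $q$, an integer $r$, a constant $|c|=1$ and functions $\Phi_p$ of period $p$ with $|\Phi_p|\le1$ such that
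\[
s(\alpha+t\gamma)=c\,\chi(t+r)\prod_{p\mid R,\ p\le P}\Phi_p(t)
\]
whenever $\alpha+t\gamma$ is primary.
\end{lemma}

\begin{proof}
The element $\alpha_t=\alpha+t\gamma$ is coprime to the prime $\gamma$, and $\gamma h(\alpha_t)\equiv\delta_h\bmod\alpha_t$. So \eqref{eRec} gives, for $h\in S$,
\[
\leg{h\alpha_t}{\alpha_t}=\leg\gamma{\alpha_t}^{-1}\leg{\delta_h}{\alpha_t}=\leg\alpha\gamma^{-1}\prod_{\fp\mid\delta_h,\ \fp\nmid f_0}\leg{\alpha+t\gamma}\fp^{v_\fp(\delta_h)}.
\]
Raise this to the power $e_h$ and multiply over $h$. Let $\Phi_p(t)$ be the product of the factors with $\fp\mid p$. It has period $p$, and it equals $1$ unless $p\mid R$.

Let $p\mid q$. Then $p$ divides $R$ exactly once, and $p\nmid N\gamma$. If $p\mid N\delta$, a single prime $\fp$ of norm $p$ occurs. Choose an integer $r_p\equiv\alpha/\gamma\bmod\fp$. Then $\Phi_p(t)$ is a root of unity times $\leg{t+r_p}\fp^{e_g}$.

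If $p\mid N_{F/\Q}v$, a single prime $\fq$ of $F$ above $p$ divides $v$, and it has norm $p$. Then $\alpha/\gamma\equiv u/(\gamma\sigma(\gamma))\bmod\fq O$. The right side lies in $F$, so it is congruent to an integer $r_p$. By \eqref{eLow}, $\Phi_p(t)$ is a root of unity times $\leg{t+r_p}\fq_F^2$.

In both cases we obtain a character of order $m$ modulo $p$, evaluated at $t+r_p$. The Chinese remainder theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pBox}]
Put $\phi(\alpha)=s(\alpha)e(\xi\cdot\alpha)$ for primary $\alpha\in\mathcal B$, and $\phi(\alpha)=0$ otherwise. Apply Lemma \ref{lCover} to the functions $w_\gamma-1$, divided by a suitable multiple of $H^\epsilon$. We use Lemma \ref{lMajor} and the inequality $G^{n^2+3n+2}P^{-1/8}\le G^{-35}$ to obtain
\begin{equation}\label{eInsert}
\sum_\alpha\phi(\alpha)=\E_{\gamma\in\Gamma}\sum_\alpha\phi(\alpha)w_\gamma(\alpha)+O(H^{n+\epsilon}G^{-1/2}).
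\end{equation}

Fix $\gamma$ and split the inner sum into lines $\alpha+\Z\gamma$. By Lemma \ref{lExc}, the exceptional lines contribute $O(H^{n+\epsilon}/G)$. Consider any other line that meets $\mathcal B$ and has $w_\gamma\ne0$, and define $q$ as in Lemma \ref{lLine}. The prime from $\mathcal P_0$ shows that $q>H^{1/6}=P^{50}$. All other primes detected by the weight have norm at most $P$. Hence for $m=5$
\[
q\ll\frac{(GH)^8}{P^{1250}}\cdot\frac{(GH)^4}{P^{1199}}=G^{12}P^{1151},
\]
and for $m=7$ we have the smaller bound $(GH)^6P^{-1250}$. In both cases $q\le P^{1152}$, so $q^{1/4}P^5\le HP^{-7}$.

Since $R\le H^{13}=P^{3900}$, the primes $p\le P$ dividing $R$ can be collected into at most $3901$ groups, each with product at most $P^2$. The condition that $\alpha+t\gamma$ be primary has period $f_0\le P$. The line meets $\mathcal B$ in an interval $I$ of values of $t$. We may therefore apply Lemma \ref{lBurgess} with $k=3902$ and $\ell=576$, adding constant factors of period $1$ if necessary. The sum of $\phi$ over the line is
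\[
\ll|I|P^{-\eta_0}+HP^{-7},
\]
where $\eta_0>0$ is absolute. There are $O(GH^{n-1})$ lines meeting $\mathcal B$, and the lengths $|I|$ add up to $O(H^n)$. So the right side of \eqref{eInsert} is $O(H^{n+\epsilon}(P^{-\eta_0}+G^{-1/2}))$, as required.
\end{proof}

\section{Sums of type II}\label{sII}
We now prove Proposition \ref{pII}. All ideals may be taken coprime to $f$. Fix an ideal $\fe$, and let $\fa$ and $\fb$ vary in fixed ray classes modulo $f$. Then the condition $\fa\fb\fe\in\mathcal C$ holds always or never. Write $\fa\fc=(\alpha)$ and $\fb\fc'=(\beta)$. Here $\fc,\fc'$ are among the $\fc_i$, and $\alpha,\beta$ are primary with $|\alpha|\ll(N\fa)^{1/n}$ and $|\beta|\ll(N\fb)^{1/n}$.

By definition $s(\fa\fb\fe)=\langle\alpha\beta\lambda,\alpha\beta\lambda\rangle$ for a fixed generator $\lambda$ of $\fe\fc''(\fc\fc')^{-1}$, where $\fc''$ is again one of the $\fc_i$. We expand this by multiplicativity. The denominator of $\lambda$ is harmless, because for $h\ne1$ no prime $h\fc_i$ divides $\fa\fb\fe$ or equals one of the chosen representatives. We obtain
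\begin{equation}\label{eTwist}
a(\fa\fb\fe)=x'_\fa\,y'_\fb\,\langle\alpha,\beta\rangle\langle\beta,\alpha\rangle
\end{equation}
with $|x'_\fa|,|y'_\fb|\le1$. By \eqref{eRec} and \eqref{eGal},
\[
\langle\alpha,\beta\rangle\langle\beta,\alpha\rangle=\chi_\alpha(\beta):=\prod_{h\in S}\leg\beta{h\alpha}^{e_h}\leg\beta{h^{-1}\alpha}^{e_h\kappa(h)}.
\]
The function $\chi_\alpha$ is a multiplicative character of $O$ modulo $N\alpha$.

\subsection{The cubic case}
Here $\chi_\alpha(\beta)=\leg{\sigma\alpha}\beta^2$ is the complex conjugate of $\leg{\sigma\alpha}\beta$. Write the two ideals in Proposition \ref{pII} as $\fa_1\fa_2^2$ and $\fb_1\fb_2^2$, with $\fa_1$ and $\fb_1$ squarefree. Fix $\fa_2$ and $\fb_2$, and apply \eqref{eTwist} to $\fa_1,\fb_1$ with $\fe=\fa_2^2\fb_2^2$. By the Cauchy--Schwarz inequality and Lemma \ref{lSieves}(2), the sum over $\fa_1,\fb_1$ is
\[
\ll\frac{(AB)^{1/2+\epsilon}}{N(\fa_2\fb_2)}\big(A+B+(AB)^{2/3}\big)^{1/2}.
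\]
Summing over $\fa_2$ and $\fb_2$ gives the claim.

\subsection{The remaining cases}
We use the H\"older argument of \cite{FIMR,KM1}. Take $\fe=O$ in \eqref{eTwist}. By symmetry we may assume that $A\le B$. We must bound $\Sigma=\sum_{\alpha,\beta}x_\alpha y_\beta\chi_\alpha(\beta)$, with coefficients bounded by $1$. Put $k=3n$. H\"older's inequality and multiplicativity give
\[
|\Sigma|^k\ll A^{k-1}\sum_\alpha\Big|\sum_\beta y_\beta\chi_\alpha(\beta)\Big|^k=A^{k-1}\sum_{|z|\ll B^3}b_z\sum_\alpha c_\alpha\chi_\alpha(z),
\]
where $|c_\alpha|=1$ and, by the divisor bound, $\sum|b_z|^2\ll B^{k+\epsilon}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eCS}
|\Sigma|^{2k}\ll A^{2k-2}B^{k+\epsilon}\sum_{\alpha,\alpha'}\Big|\sum_{|z|\ll B^3}\chi_\alpha(z)\overline{\chi_{\alpha'}(z)}\Big|.
\end{equation}

There are $O(A^{1+\epsilon})$ pairs for which $N(\alpha\alpha')$ is squarefull. For these we bound the inner sum by $O(B^k)$. For any other pair, some prime $p$ divides $N(\alpha\alpha')$ exactly once. It is unramified and lies below a prime $\fp\mid\alpha\alpha'$ of degree one, so it splits completely. The component of $\chi_\alpha\overline{\chi_{\alpha'}}$ at $g\fp$ is then $\leg\cdot{g\fp}^{\pm e_g}$, which is not principal. So the character sums to zero over every cube of side $N(\alpha\alpha')\ll A^2$, and the inner sum is $O(A^2B^{k-3})=O(B^k/A)$.

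Thus \eqref{eCS} gives $|\Sigma|^{2k}\ll A^{2k-1}B^{2k+\epsilon}$. As $2k\le48$, Proposition \ref{pII} follows.

\section{Proof of main theorems}
\subsection{Proof of Theorem \ref{tMain}}
Choose $f$ divisible by the modulus of the given ray class. Apart from finitely many primes, that class is a union of ray classes modulo $f$. The primes of degree larger than one contribute $O(X^{1/2})$. On each class modulo $f$ we now apply Lemma \ref{lCompare} and Theorem \ref{tAnalytic}.

\subsection{Proof of Corollary \ref{cMain}}
We discard the finitely many primes that ramify in $\Omega$ or lie below a prime of bad reduction. Every remaining $p\in\mathcal P$ splits completely in $L$ and in $M$. By Deuring's theorem \cite[Theorem 14.16]{Cox}, there is $\pi\in O_K$ with $p=\pi\bar\pi$ and $a_{\mathfrak P}(E)=\pi+\bar\pi$. Let $\fp$ be any of the $n$ primes of $M$ above $p$. After interchanging $\pi$ and $\bar\pi$ if necessary, we have $N_{M/K}\fp=(\pi)$. Then $a_{\mathfrak P}(E)\equiv\bar\pi\not\equiv0\bmod\fp$, as in \cite[Proposition 2.2]{KU}. Since $O/\fp=\mathbb F_p$, the number
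\[
\frac1m\Big(1+\sum_{j=1}^{m-1}[\fp]^j\Big)
\]
is $1$ if $a_{\mathfrak P}(E)$ is an $m$th power modulo $p$, and $0$ otherwise.

A degree one prime of $M$ lies above $\mathcal P$ exactly when its Artin symbol in $\Gal(\Omega/M)$ belongs to the given conjugacy class. By Artin reciprocity, this condition defines a union of ray classes. We sum the last display over these primes, divide by $n$ and apply Theorem \ref{tMain}.

\end{document}
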